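\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\title[order statistics without unconditionality]{Order statistics of log-concave random vectors\\ without unconditionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\er{{\mathbb R}}
\def\ind{{\mathbf 1}}
\def\eps{\varepsilon}
\def\Var{\operatorname{Var}}
\def\supp{\operatorname{supp}}
\def\kmax{k\text{-}\max}
\def\kmin{k\text{-}\min}

\begin{document}

\begin{abstract}
We determine, up to universal constants, the expectation of every order statistic of the moduli of coordinates of
a centered log-concave vector with uncorrelated coordinates, and we prove a tail bound of optimal order. For isotropic
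vectors in $\er^n$ we find the exact asymptotics of the expected $k$-th minimum whenever $k=o(n)$. We also show that
decoupling the coordinates changes the expectation of any symmetric norm by at most a universal factor.
These results answer two questions of Lata{\l}a and Strzelecka.
\end{abstract}

\maketitle

\section{Introduction and main results}

Given $x\in\er^n$ and $1\le k\le n$, we write $\kmax_i|x_i|$ for the $k$-th largest and $\kmin_i|x_i|$ for the
$k$-th smallest of the numbers $|x_1|,\ldots,|x_n|$. We study these \emph{order statistics} for a
\emph{log-concave} random vector $X=(X_1,\ldots,X_n)$, that is, a vector with a density $e^{-h}$, where
$h\colon\er^n\to(-\infty,\infty]$ is convex. (Degenerate distributions are excluded throughout.) Such a vector is
\emph{isotropic} if it has mean zero and identity covariance, and \emph{unconditional} if its law is invariant under
sign changes of coordinates. See \cite{BGVV} for background.

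The natural candidate for the size of $\kmax_i|X_i|$ is $t^*(k-1/2,X)$, where
\[
t^*(p,X):=\inf\Bigl\{t>0\colon\ \sum_{i=1}^n\Pr(|X_i|\ge t)\le p\Bigr\},\qquad 0<p<n.
\]
For independent coordinates, Litvak and Tikhomirov \cite{LT2} showed under mild assumptions that this quantile gives the order
of the median; earlier estimates are in \cite{GLSW}. Tails of the large order statistics of isotropic log-concave
vectors were bounded in \cite{La,ALLPT}. Lata{\l}a and Strzelecka \cite[Theorems 4 and 5]{LS} proved that every mean zero
log-concave vector with uncorrelated coordinates satisfies
\begin{equation}\label{eq:LS}
c\,t^*\Bigl(k-\frac12,X\Bigr)\le \Ex\,\kmax_{i\le n}|X_i|\le C\,t^*\Bigl(k-\frac12k^{5/6},X\Bigr),
\end{equation}
and that the lower bound is sharp if $X$ is unconditional. They asked \cite[Question 2]{LS} whether it is always sharp,
and in particular whether $\Ex\,\kmin_i|X_i|\sim k/n$ for isotropic $X$ and $k\le n/2$. In this case \eqref{eq:LS} gives
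only the upper bound $C(k/n+n^{-1/6})$.

The exponent $5/6$ comes from the bound of Lee and Vempala \cite{LV} in the Kannan--Lov\'asz--Simonovits (KLS)
conjecture. The conjecture has recently been proved by Bizeul, Klartag and Lehec \cite{BKL}, using a criterion of Song and
Zhang; see also \cite{BK}. Inserted into the argument of \cite{LS}, it replaces $5/6$ by $2/3$. For the minimum of an isotropic vector this gives
$Cn^{-1/3}$, still far from $C/n$. We know of no better estimate in the literature.
Our main result closes the gap for all $k$.

\begin{thm}\label{thm:main}
Let $X$ be a mean zero log-concave vector in $\er^n$ with uncorrelated coordinates, and let $1\le k\le n$. Then
\begin{equation}\label{eq:maintail}
\Pr\Bigl(\kmax_{i\le n}|X_i|>u\,t^*\Bigl(k-\frac12,X\Bigr)\Bigr)\le Ce^{-c\sqrt u}\qquad\mbox{for }u>0.
\end{equation}
Consequently $\|\kmax_{i}|X_i|\|_p\le Cp^2t^*(k-1/2,X)$ for $p\ge1$, and
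\begin{equation}\label{eq:mainmean}
\Ex\,\kmax_{i\le n}|X_i|\sim t^*\Bigl(k-\frac12,X\Bigr).
\end{equation}
\end{thm}

For the small order statistics of isotropic vectors we have a more precise tail bound.

\begin{thm}\label{thm:iso}
Let $X$ be an isotropic log-concave vector in $\er^n$ and $1\le k\le n/2$. Then
\[
\Pr\Bigl(\kmin_{i\le n}|X_i|\ge t\Bigr)\le C\exp\Bigl(-c\min\bigl\{nt,\sqrt n\max\{1,t\}\bigr\}\Bigr)
\qquad\mbox{for }t\ge C\frac kn.
\]
Moreover, $\Ex\,\kmin_{i}|X_i|\sim k/n$.
\end{thm}

For unconditional vectors \eqref{eq:maintail} holds with $u$ in place of $\sqrt u$ \cite[Section 6]{LS}. In general
neither of our tail bounds can be improved.

\medskip
\noindent
{\bf Example 1.} Let $\eta$ have the density $e^{-\sqrt2|x|}/\sqrt2$. If the $X_i$ are independent copies of $\eta$, then
$\Pr(\min_i|X_i|\ge t)=e^{-\sqrt2nt}$. Now let $U$ be uniform on $[-\sqrt3,\sqrt3]^n$ and independent of $\eta$, and put
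\[
X_i:=U_i-\frac1n\sum_{j=1}^nU_j+\frac{\eta}{\sqrt n}.
\]
This vector is symmetric, isotropic and log-concave, and $X_i\ge\eta/\sqrt n-2\sqrt3$. Hence
\[
\Pr\bigl(\min_i|X_i|\ge t\bigr)\ge\frac12\exp\bigl(-\sqrt{2n}\,(t+2\sqrt3)\bigr).
\]
So the exponent in Theorem \ref{thm:iso} has the right order for all $k$ and $t$. Since $t^*(n-1/2,X)\le C/n$, the choice
$t=1$ also shows that $\sqrt u$ and $p^2$ in Theorem \ref{thm:main} are optimal (take $u\sim n$ and $p=\sqrt n$).

\medskip
When $k=o(n)$, the constants in the estimate of the expectation can be removed altogether.

\begin{thm}\label{thm:poisson}
For every $n$ let $X=X^{(n)}$ be an isotropic log-concave vector in $\er^n$. Let $g_i$ be the density of $X_i$ and
$\Lambda:=2\sum_{i=1}^ng_i(0)$. Then for each $x>0$ the number of indices $i$ with $|X_i|\le x/\Lambda$ converges in
distribution, as $n\to\infty$, to the Poisson law with mean $x$. Moreover, if $1\le k=k(n)=o(n)$, then
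\[
\Ex\,\kmin_{i\le n}|X_i|=(1+o(1))\frac{k}{\Lambda}.
\]
\end{thm}

Next we consider \emph{symmetric} norms, i.e.\ norms invariant under permutations and sign changes of coordinates.
Let $X'$ denote the \emph{decoupled version} of $X$: its coordinates are independent and $X_i'$ is distributed as $X_i$.
The following theorem answers \cite[Question 1]{LS}. For the sum of the $k$ largest moduli, the comparison with $X'$ was obtained
in \cite[Theorems 2 and 3]{LS}.

\begin{thm}\label{thm:norms}
Let $X$ be a log-concave vector in $\er^n$ with uncorrelated coordinates. Then $\Ex\|X\|\sim\Ex\|X'\|$ for every
symmetric norm on $\er^n$. If $\Ex X=0$, both sides are of order $\|(t^*(k-1/2,X))_{k\le n}\|$.
\end{thm}

\noindent
{\bf Example 2.} Invariance under permutations is needed here. Concatenate $\lceil e^n\rceil$ independent copies of the second
vector of Example 1, and let the norm be the maximum over the blocks of the average modulus in a block. Its expectation is at
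least $n^{-1/2}\Ex\max_j\eta_j-2\sqrt3\ge c\sqrt n-2\sqrt3$. After decoupling it is at most $C$, because $\Ex e^{c|X_i|}\le2$.

\medskip
Mallat and Zeitouni \cite{MZ} asked whether the Karhunen--Lo\`eve basis is the best orthonormal basis for approximating a
centered Gaussian vector by its $n-k$ largest coefficients. Litvak and Tikhomirov \cite{LT1} proved this up to a universal constant.
Theorem \ref{thm:main} extends their result to all log-concave vectors.

\begin{cor}\label{cor:MZ}
Let $X$ be a mean zero log-concave vector in $\er^n$ with uncorrelated coordinates. Then for every orthogonal matrix $T$
and $1\le k\le n$,
\[
\Ex\sum_{j=1}^k j\text{-}\min_{i\le n}X_i^2\le C\,\Ex\sum_{j=1}^k j\text{-}\min_{i\le n}(TX)_i^2.
\]
\end{cor}

The proof of the unconditional case in \cite{LS} exploits the log-concavity of $(|X_1|,\ldots,|X_n|)$, which is not available in general.
We work in each orthant separately. With high probability an isotropic log-concave vector lies in an orthant of
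exponentially small measure. On the other hand, the measure of any orthant becomes almost subexponential once all its walls are moved outwards by
a large constant. By log-concavity, moving the walls of a typical orthant inwards by $s$ must then reduce its measure by a factor $e^{-cns}$.
This is effective down to the scale $s\sim1/n$. We use the KLS theorem as a tool, but \eqref{eq:mainmean} does not depend on it; see Remark \ref{rmk:noKLS}.

\medskip
\textbf{Notation.} The letters $c,C$ stand for positive universal constants that may change from line to line, and
$c(r),C(r)$ may depend on $r$. Constants with subscripts are fixed. The relation $f\sim g$ means $cf\le g\le Cg$. We put
$[n]:=\{1,\ldots,n\}$ and $\|Z\|_p:=(\Ex|Z|^p)^{1/p}$, and $|\cdot|$ denotes the Euclidean norm or the cardinality.

Section \ref{sect:orthants} lists the known facts that we need and shows that orthants of large measure are rarely visited. In Section \ref{sect:small} we bound from below the number of
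small coordinates. Theorems \ref{thm:main} and \ref{thm:iso} are proved in Section \ref{sect:upper} and Theorem
\ref{thm:poisson} in Section \ref{sect:asympt}. Section \ref{sect:norms} contains the proofs of Theorem \ref{thm:norms} and Corollary \ref{cor:MZ}.

\section{Concentration and measures of orthants}\label{sect:orthants}

Let $Y$ be an isotropic log-concave vector in $\er^d$. Every subvector of $Y$ is again isotropic and log-concave.
The KLS theorem \cite[Theorem 1.1]{BKL} gives a universal constant $\kappa$ such that
\begin{equation}\label{eq:KLS}
\Var f(Y)\le\kappa\,\Ex|\nabla f(Y)|^2\qquad\mbox{for all Lipschitz }f\colon\er^d\to\er.
\end{equation}
It follows (see \cite[Chapter 3]{Le}) that if $f$ is $L$-Lipschitz and $m_f$ is the mean or a median of $f(Y)$, then
\begin{equation}\label{eq:conc}
\Pr(|f(Y)-m_f|\ge s)\le Ce^{-cs/L}\qquad\mbox{for }s>0.
\end{equation}
The inequality of Paouris \cite{Pa} states that, with a universal $C_1\ge1$,
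\begin{equation}\label{eq:Paouris}
\Pr\bigl(|Y|\ge s\sqrt d\bigr)\le e^{-s\sqrt d/C_1}\qquad\mbox{for }s\ge C_1.
\end{equation}

The density $g$ of $Y$ satisfies $g\le C(d)$ everywhere and $g\ge c(d)$ on the ball of radius $c(d)$ around the origin, and $g\le 1$ if $d=1$
\cite[Lemma 5.5 and Theorem 5.14]{LoV}. Since $\ln g$ is concave, this implies
\begin{equation}\label{eq:lip}
|g(x)-g(0)|\le C(d)|x|\qquad\mbox{for }x\in\er^d.
\end{equation}
It also shows that a log-concave variable $\xi$ with mean zero and variance one satisfies
\begin{equation}\label{eq:smallball}
c_0\min\{s,1\}\le\Pr(|\xi|\le s)\le2s\qquad\mbox{for }s>0.
\end{equation}
Finally, for every log-concave variable $\xi$ we have \cite[Lemma 21]{LS}
\begin{equation}\label{eq:dil}
\Pr(|\xi|\ge us)\le\Pr(|\xi|\ge s)^{(u-1)/2}\qquad\mbox{for }u\ge1,\ s>0.
\end{equation}

To a sign pattern $v\in\{-1,0,1\}^d$ we attach the \emph{orthant}
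\[
O_v:=\{y\in\er^d\colon\ v_iy_i>0\mbox{ for all }i\in\supp v\}.
\]

\begin{prop}\label{prop:orthants}
There is a universal constant $c_1\in(0,1)$ with the following property. Let $Y$ be an isotropic log-concave vector in $\er^d$, and let
$T\subset\{-1,0,1\}^d$ consist of at most $e^{c_1d}$ patterns, each with $|\supp v|\ge d/4$. Then
\[
\Pr\Bigl(Y\in\bigcup_{v\in T}O_v\Bigr)\le Ce^{-c\sqrt d}.
\]
\end{prop}

We first estimate the maximum of the associated linear forms. Comparisons with Gaussian maxima such as that of
Eldan and Lehec \cite{EL} lose a logarithmic factor, which we cannot afford. Gaussian smoothing gives a bound without this loss in the
range that we need.

\begin{lem}\label{lem:width}
Let $Y$ be an isotropic log-concave vector in $\er^d$ and $T$ a nonempty finite subset of $[-1,1]^d$. Then for every $\rho>0$,
\[
\Ex\max_{v\in T}\langle v,Y\rangle\le\frac{\sqrt\kappa\,d}{\rho}+\rho\sqrt{2d\ln|T|}.
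\]
\end{lem}

\begin{proof}
Let $w(z)\in T$ be a maximizer of $\langle v,z\rangle$, with ties broken by a fixed ordering of $T$. Let $G$ be a standard
Gaussian vector independent of $Y$ and set $V(y):=\Ex w(y+\rho G)$. The map $V$ is smooth and
$\partial_jV_i(y)=\rho^{-1}\Ex[w_i(y+\rho G)G_j]$. By Bessel's inequality $|\nabla V_i|\le1/\rho$. Hence the
Cauchy--Schwarz inequality and \eqref{eq:KLS} give
\begin{equation}\label{eq:field}
\Ex\langle Y,V(Y)\rangle\le\sqrt d\,\Bigl(\kappa\sum_{i=1}^d\Ex|\nabla V_i(Y)|^2\Bigr)^{1/2}\le\frac{\sqrt\kappa\,d}{\rho}.
\end{equation}
By Jensen's inequality,
\[
\Ex\max_{v\in T}\langle v,Y\rangle\le\Ex\langle w(Y+\rho G),Y+\rho G\rangle
\le\Ex\langle Y,V(Y)\rangle+\rho\,\Ex\max_{v\in T}\langle v,G\rangle,
\]
and the last expectation is at most $\sqrt{2d\ln|T|}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orthants}]
We may assume that $T\neq\emptyset$. The functions
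\[
F(y):=\max_{v\in T}\langle v,y\rangle\qquad\mbox{and}\qquad H(y):=\min_{|S|\ge d/4}\sum_{i\in S}|y_i|
\]
are $\sqrt d$-Lipschitz, and $F\ge H$ on $O_v$ for each $v\in T$. We have
\[
H(y)\ge\frac1{16}\Bigl(\frac d4-\sum_{i=1}^d\ind_{\{|y_i|\le1/16\}}\Bigr),
\]
so $\Ex H(Y)\ge d/128$ by \eqref{eq:smallball}. Take $\rho=512\sqrt\kappa$ and choose $c_1\in(0,1)$ with
$\rho\sqrt{2c_1}\le1/512$. Lemma \ref{lem:width} yields $\Ex F(Y)\le d/256$. Thus $F-H$ is $2\sqrt d$-Lipschitz with mean at most $-d/256$,
and \eqref{eq:conc} gives $\Pr(F(Y)\ge H(Y))\le Ce^{-c\sqrt d}$.
\end{proof}

\section{The number of small coordinates}\label{sect:small}

The next proposition is the key step. The thresholds $p_i$ in it may be arbitrarily small and of very different sizes.

\begin{prop}\label{prop:key}
There is a universal constant $c_*>0$ with the following property. Let $Y$ be an isotropic log-concave vector in $\er^n$, let
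$p_1,\ldots,p_n\in(0,1]$ and $m:=\sum_{i=1}^np_i$. Then
\[
\Pr\Bigl(\sum_{i=1}^n\ind_{\{|Y_i|\le p_i\}}\le c_*m\Bigr)\le
C\exp\Bigl(-c\min\Bigl\{m,\sqrt{m/\max_ip_i}\Bigr\}\Bigr).
\]
\end{prop}

Its proof requires two lemmas.

\begin{lem}\label{lem:cube}
If $Y$ is an isotropic log-concave vector in $\er^d$ and $R>0$, then
\[
\Pr\bigl(\max_i|Y_i|\le R\bigr)\ge e^{-2d/R}.
\]
\end{lem}

\begin{proof}
Let $U$ be uniform on $[-R,R]^d$ and independent of $Y$. The vector $Z:=Y+U$ has mean zero and the log-concave density
$f(z)=(2R)^{-d}\Pr(\max_i|Y_i-z_i|\le R)$. Consider also the probability density
\[
q(z):=(2R+2)^{-d}\exp\Bigl(-\sum_{i=1}^d(|z_i|-R)_+\Bigr).
\]
Jensen's inequality and the nonnegativity of relative entropy give
\[
\ln f(0)\ge\Ex\ln f(Z)\ge\Ex\ln q(Z)=-d\ln(2R+2)-\sum_{i=1}^d\Ex(|Y_i+U_i|-R)_+.
\]
For $y\in\er$ we have $\Ex(|y+U_i|-R)_+\le\frac1{2R}\int_0^{|y|}s\,ds=y^2/(4R)$. Therefore
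\[
\ln\Pr\bigl(\max_i|Y_i|\le R\bigr)\ge-d\ln\Bigl(1+\frac1R\Bigr)-\frac d{4R}\ge-\frac{2d}R.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:shift}
There is a universal constant $c_2\in(0,c_1)$ with the following property. Let $Y$ be an isotropic log-concave vector in $\er^d$, and let
$v\in\{-1,0,1\}^d$ satisfy $\Pr(Y\in O_v)\le e^{-c_1d/2}$. Then for all $a\in[0,1]^d$ and $s\ge0$,
\[
\Pr(v_iY_i>a_i+s\mbox{ for all }i\in\supp v)\le e^{-c_2ds}\,\Pr(v_iY_i>a_i\mbox{ for all }i\in\supp v).
\]
\end{lem}

\begin{proof}
For $s\in\er$ denote the left-hand side by $\varphi(s)$. It is the measure of the translate by $sv$ of a fixed convex set,
so $\varphi$ is log-concave. Put $R:=8/c_1$ and $L:=R+2$. By the assumption and Lemma \ref{lem:cube},
\[
\varphi(0)\le e^{-c_1d/2}\qquad\mbox{and}\qquad\varphi(-L)\ge\Pr\bigl(\max_i|Y_i|\le R\bigr)\ge e^{-c_1d/4}.
\]
For $s>0$ log-concavity gives $\varphi(0)^{s+L}\ge\varphi(-L)^s\varphi(s)^L$, whence
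\[
\varphi(s)\le\varphi(0)\Bigl(\frac{\varphi(0)}{\varphi(-L)}\Bigr)^{s/L}\le\varphi(0)e^{-c_1ds/(4L)}.
\]
So we may take $c_2:=c_1/(4L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $c_*:=c_2/12$. We may assume that $p_1\ge\ldots\ge p_n$, and that $c_*m\ge1$, since otherwise the bound holds for large $C$. Put
\[
p_{n+1}:=0,\qquad l:=\lfloor c_*m\rfloor+1,\qquad d_0:=\Bigl\lceil\frac m{2p_1}\Bigr\rceil.
\]
Then $l\le c_2m/6$ and $2l\le m/2\le d_0\le n$. In particular
\begin{equation}\label{eq:4l}
4^l\le e^{c_2m/4}\le e^{c_1d/2}\qquad\mbox{for }d\ge d_0.
\end{equation}

As in the independent case \cite{GLSW}, we begin by partitioning the indices. Let $\mathcal I$ be the family of subsets of $[n]$ which are unions of exactly $l$
residue classes modulo $2l$. Then $|\mathcal I|\le4^l$, and
$|I\cap[d]|\ge l\lfloor d/(2l)\rfloor\ge d/4$ for $I\in\mathcal I$ and $d_0\le d\le n$. A set of fewer than $l$ indices is disjoint from some
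$I\in\mathcal I$, so
\begin{equation}\label{eq:cover}
\Bigl\{\sum_{i=1}^n\ind_{\{|Y_i|\le p_i\}}\le c_*m\Bigr\}\subset\bigcup_{I\in\mathcal I}\{|Y_i|>p_i\mbox{ for all }i\in I\}.
\end{equation}

Next we discard the orthants of large measure. Write $Y^{(d)}:=(Y_1,\ldots,Y_d)$. For $I\in\mathcal I$ and $d_0\le d\le n$ define
\begin{align*}
T(I,d)&:=\bigl\{v\in\{-1,0,1\}^d\colon\ \supp v=I\cap[d],\ \Pr(Y^{(d)}\in O_v)>e^{-c_1d/2}\bigr\},\\
B(I,d)&:=\bigcup_{v\in T(I,d)}\{Y^{(d)}\in O_v\}.
\end{align*}
Different patterns with the same support have disjoint orthants, so $|T(I,d)|\le e^{c_1d/2}$. By \eqref{eq:4l},
Proposition \ref{prop:orthants} applies to $\bigcup_{I\in\mathcal I}T(I,d)$. Thus the union $B$ of all the events $B(I,d)$ satisfies
\begin{equation}\label{eq:bad}
\Pr(B)\le\sum_{d\ge d_0}Ce^{-c\sqrt d}\le C\exp\bigl(-c\sqrt{m/p_1}\bigr).
\end{equation}

Now fix $I\in\mathcal I$. We raise the thresholds from $0$ towards $p_i$ in stages, moving at stage $d$ the first $d$ of them by the same amount.
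Define vectors in $\er^n$ by
\[
a^{(d_0-1)}:=0,\qquad a^{(d)}:=a^{(d-1)}+(p_d-p_{d+1})\ind_{[d]}\quad\mbox{for }d_0\le d\le n.
\]
Then $0\le a_i^{(d)}\le p_i\le1$. Let $E_{d_0-1}$ be the whole probability space, and for $d_0\le d\le n$ let
\[
E_d:=\bigl\{|Y_i|>a_i^{(d)}\mbox{ for all }i\in I\cap[d]\bigr\}\setminus\bigcup_{j=d_0}^dB(I,j).
\]
Let $V_d$ be the set of $v\in\{-1,0,1\}^d$ with support $I\cap[d]$ such that $(v_1,\ldots,v_j)\notin T(I,j)$ for all
$d_0\le j\le d$. Splitting $E_d$ according to the signs of the coordinates and applying Lemma \ref{lem:shift} to $Y^{(d)}$, we get
\begin{align*}
\Pr(E_d)&=\sum_{v\in V_d}\Pr\bigl(v_iY_i>a_i^{(d-1)}+p_d-p_{d+1}\mbox{ for all }i\in I\cap[d]\bigr)\\
&\le e^{-c_2d(p_d-p_{d+1})}\sum_{v\in V_d}\Pr\bigl(v_iY_i>a_i^{(d-1)}\mbox{ for all }i\in I\cap[d]\bigr)\\
&\le e^{-c_2d(p_d-p_{d+1})}\,\Pr(E_{d-1}).
\end{align*}
The last step holds because the events in the second sum are disjoint and contained in $E_{d-1}$. Summation by parts gives
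\[
\sum_{d=d_0}^nd(p_d-p_{d+1})=d_0p_{d_0}+\sum_{d>d_0}p_d\ge m-(d_0-1)p_1\ge\frac m2,
\]
so $\Pr(E_n)\le e^{-c_2m/2}$.

The event $\{|Y_i|>p_i\mbox{ for all }i\in I\}$ is contained in $E_n\cup B$. Hence, by \eqref{eq:4l} and \eqref{eq:cover}, the probability
in question is at most $e^{-c_2m/4}+\Pr(B)$, and \eqref{eq:bad} completes the proof.
\end{proof}

\section{Upper estimates for order statistics}\label{sect:upper}

Following \cite{LS}, we divide the coordinates according to their probability of exceeding $t^*(k-1/2,X)$. Those that
exceed it with probability close to one are then handled by Proposition \ref{prop:key} and Paouris' inequality.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove \eqref{eq:maintail} for $u\ge\max\{3,8C_1/c_*\}$. The moment bound then follows by integration, and the
lower bound in \eqref{eq:mainmean} is the one in \eqref{eq:LS}.

Let $t:=t^*(k-1/2,X)$, $\sigma_i:=\|X_i\|_2$ and $Y_i:=X_i/\sigma_i$. The vector $Y$ is isotropic and log-concave. Since the $X_i$ have no
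atoms, $t>0$ and $\sum_i\Pr(|X_i|\ge t)=k-1/2$. Put $q_i:=\Pr(|X_i|\le t)$. By \eqref{eq:smallball},
\begin{equation}\label{eq:q}
0<q_i\le2t/\sigma_i.
\end{equation}
Define
\begin{align*}
I&:=\{i\colon q_i\ge1/8\},& a&:=\sum_{i\in I}(1-q_i),& N&:=\sum_{i\in I}\ind_{\{|X_i|>ut\}},\\
J&:=\{i\colon q_i<1/8\},& b&:=\sum_{i\in J}q_i,& M&:=\sum_{i\in J}\ind_{\{|X_i|\le ut\}}.
\end{align*}
Then $k-1/2=a+|J|-b$. The inequality $\kmax_i|X_i|>ut$ means that $N+|J|-M\ge k$, that is, $N-M\ge a-b+1/2$. Therefore
\[
\Pr\bigl(\kmax_i|X_i|>ut\bigr)\le\Pr(N\ge a+1/4)+\Pr(M<b-1/4).
\]
By \eqref{eq:dil} we have $\Ex N\le a(7/8)^{(u-3)/2}$, so the first term is at most $(7/8)^{(u-3)/2}$. The second term
vanishes if $b\le1/4$. It remains to show that
\begin{equation}\label{eq:goal}
\Pr(M<b)\le Ce^{-c\sqrt u}\qquad\mbox{if }b>1/4.
\end{equation}
Renumber the coordinates so that $J=\{1,\ldots,|J|\}$ and $q_1\ge\ldots\ge q_{|J|}$.

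\smallskip
\textbf{Case 1.} There is $j\in J$ such that
\[
j\ge2b\qquad\mbox{and}\qquad q_j\ge\max\Bigl\{\frac{4C_1}u,\frac1{32\sqrt{uj}}\Bigr\}.
\]
If $M<b$, then more than $j/2$ of the indices $i\le j$ satisfy $|X_i|>ut$. For them $|Y_i|>uq_j/2$ by \eqref{eq:q}. Hence
$|(Y_1,\ldots,Y_j)|\ge(uq_j/4)\sqrt j$, and \eqref{eq:Paouris} gives
\[
\Pr(M<b)\le\exp\Bigl(-\frac{uq_j\sqrt j}{4C_1}\Bigr)\le\exp\Bigl(-\frac{\sqrt u}{128C_1}\Bigr).
\]

\textbf{Case 2.} There is no such $j$. Let $J_0:=\{j\in J\colon q_j<4C_1/u\}$. Every $j\in J\setminus J_0$ satisfies either $j<2b$ or
$4C_1/u\le q_j<1/(32\sqrt{uj})$, and the latter forces $j\le u$. Thus
\[
\sum_{j\in J\setminus J_0}q_j\le\frac{2b}8+\sum_{j\le u}\frac1{32\sqrt{uj}}\le\frac b4+\frac1{16}\le\frac b2.
\]
For $j\in J_0$ put $p_j:=uq_j/(4C_1)\in(0,1)$. Then
\[
m:=\sum_{j\in J_0}p_j\ge\frac{ub}{8C_1}\ge\max\Bigl\{\frac b{c_*},\frac u{32C_1}\Bigr\}.
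\]
By \eqref{eq:q}, $|Y_j|\le p_j$ implies $|X_j|\le ut$. Proposition \ref{prop:key}, applied to $(Y_j)_{j\in J_0}$, yields
\[
\Pr(M<b)\le\Pr\Bigl(\sum_{j\in J_0}\ind_{\{|Y_j|\le p_j\}}\le c_*m\Bigr)\le Ce^{-c\min\{m,\sqrt m\}}\le Ce^{-c\sqrt u}.
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $t\ge(2C_1/c_*)k/n$. If $t\ge2C_1$, we note that $\kmin_i|X_i|\ge t$ implies $|X|\ge t\sqrt n/2$. By \eqref{eq:Paouris} this has probability
at most $\exp(-t\sqrt n/(2C_1))$. If $t<2C_1$, we apply Proposition \ref{prop:key} with all $p_i$ equal to $s:=t/(2C_1)$. Since $s<t$ and $k\le c_*ns$,
\[
\Pr\bigl(\kmin_i|X_i|\ge t\bigr)\le\Pr\Bigl(\sum_{i=1}^n\ind_{\{|X_i|\le s\}}\le c_*ns\Bigr)\le C\exp\bigl(-c\min\{ns,\sqrt n\}\bigr).
\]
In both cases the asserted tail bound follows. As $\max\{1,t\}\ge\sqrt t$, it implies
\begin{equation}\label{eq:UI}
\Pr\bigl(\kmin_i|X_i|\ge uk/n\bigr)\le Ce^{-c\sqrt{uk}}\qquad\mbox{for }u\ge C,
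\end{equation}
and so $\Ex\,\kmin_i|X_i|\le Ck/n$. Conversely, \eqref{eq:smallball} and Markov's inequality show that
$\Pr(\kmin_i|X_i|\le k/(4n))\le1/2$.
\end{proof}

\begin{rmk}\label{rmk:noKLS}
{\rm The proof of Theorem \ref{thm:main} uses the KLS theorem in two places only. The first is \eqref{eq:field}. With another universal constant in place of $\kappa$, this
inequality also follows from the bound $\sum_{i\le d}\|x_i\|_{H^{-1}(\mu)}^2\le Cd$, where $\mu$ is the law of $Y$, proved by Klartag and Lehec \cite[Theorem 1.4]{KL}. The second is the last line of the proof of
Proposition \ref{prop:orthants}. There the concentration inequality of \cite{LV}, which is \eqref{eq:conc} with $Ld^{1/4}$ in place of $L$, gives the bound
$C\exp(-cd^{1/4})$. With these substitutions the square roots in Proposition \ref{prop:key} and in \eqref{eq:maintail} become fourth roots, which is enough for \eqref{eq:mainmean}.}
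\end{rmk}

\section{Asymptotics of the smallest order statistics}\label{sect:asympt}

In this section $X=X^{(n)}$ is as in Theorem \ref{thm:poisson}, and $M(s):=\sum_{i=1}^n\ind_{\{|X_i|\le s\}}$. The density bounds of Section \ref{sect:orthants} show that $\Lambda\sim n$.

\begin{lem}\label{lem:factorial}
If $r\ge1$ is a fixed integer and $0<s=s(n)\to0$, then
\[
\Ex\, M(s)(M(s)-1)\cdots(M(s)-r+1)=(1+o(1))(s\Lambda)^r.
\]
\end{lem}

\begin{proof}
Let $D_r$ be the sum, over all ordered $r$-tuples of distinct indices, of the density of $(X_{i_1},\ldots,X_{i_r})$ at the origin.
Thus $D_1=\Lambda/2$. By \eqref{eq:lip} the factorial moment equals $(2s)^r(D_r+O(sn^r))$, where here and below the implied constants depend only on $r$. So it is
enough to show that $D_r=D_1^r+o(n^r)$.

Fix $\eps\in(0,1)$, let $\psi(x):=\eps^{-1}(1-|x|/\eps)_+$ and $S:=\frac1n\sum_{i=1}^n\psi(X_i)$. Then $0\le S\le1/\eps$, and
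$\Var S\le\kappa/(n\eps^4)$ by \eqref{eq:KLS}. Hence $\Ex S^r-(\Ex S)^r\to0$ as $n\to\infty$. On the other hand, $\psi$ is a probability density supported on $[-\eps,\eps]$.
Expanding $S^r$ and using \eqref{eq:lip} for the tuples of distinct indices, we obtain
\[
\Ex S^r=\frac{D_r}{n^r}+O\Bigl(\eps+\frac1{n\eps^r}\Bigr),\qquad\Ex S=\frac{D_1}n+O(\eps).
\]
Therefore $\limsup_nn^{-r}|D_r-D_1^r|\le C(r)\eps$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
By Lemma \ref{lem:factorial} the $r$-th factorial moment of $M(x/\Lambda)$ tends to $x^r$ for every $r$. The Poisson limit follows by the method of moments.

Put $Z:=\frac\Lambda k\,\kmin_i|X_i|$, so that $\{Z\le x\}=\{M(xk/\Lambda)\ge k\}$. By \eqref{eq:UI} the variables $Z$ are uniformly integrable.
To prove that $\Ex Z\to1$ we may pass to a subsequence and assume that either $k$ is constant or $k\to\infty$. In the first case the Poisson limit shows that $Z$ converges in distribution to
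the average of $k$ independent exponential variables with mean one. In the second case we use Lemma \ref{lem:factorial} with $r=1,2$ and $s=xk/\Lambda\to0$. It shows that
$M(s)/k$ has mean $x+o(1)$ and variance $o(1)$ for each $x>0$, so $Z\to1$ in probability. In both cases $\Ex Z\to1$.
\end{proof}

\section{Symmetric norms and sums of smallest coordinates}\label{sect:norms}

To estimate a symmetric norm we need a bound that holds for all order statistics at once. We obtain it from \eqref{eq:conc} by
the distance argument used in \cite{La} and \cite{LS}.

\begin{lem}\label{lem:simult}
Let $X$ be a mean zero log-concave vector in $\er^n$ with uncorrelated coordinates, and let $\tau_k:=t^*(k/8,X)$. Then
\[
\Ex\max_{k\le n}\Bigl(\frac1{\tau_k}\,\kmax_{i\le n}|X_i|\Bigr)\le C.
\]
\end{lem}

\begin{proof}
Fix $k$ and let $J:=\{i\colon\Pr(|X_i|\ge\tau_k)\le1/2\}$. Then $|[n]\setminus J|\le k/4$, and $\|X_i\|_2\le4\tau_k$ for $i\in J$ by \eqref{eq:smallball}. Put $X_J:=(X_i)_{i\in J}$ and
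\[
A:=\Bigl\{x\in\er^J\colon\ \sum_{i\in J}\ind_{\{|x_i|\ge\tau_k\}}\le\frac k4\Bigr\}.
\]
Markov's inequality gives $\Pr(X_J\in A)\ge1/2$. So $\operatorname{dist}(X_J,A)$ has median zero, and it is a $4\tau_k$-Lipschitz function of the isotropic vector
$(X_i/\|X_i\|_2)_{i\in J}$. If $\kmax_i|X_i|\ge(1+u)\tau_k$, then at least $3k/4$ coordinates of $X_J$ have modulus at least $(1+u)\tau_k$, and hence
$\operatorname{dist}(X_J,A)\ge u\tau_k\sqrt{k/2}$. By \eqref{eq:conc},
\[
\Pr\bigl(\kmax_i|X_i|\ge(1+u)\tau_k\bigr)\le Ce^{-cu\sqrt k}\qquad\mbox{for }u>0.
\]
It remains to sum over $k$ and integrate over $u\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
Suppose first that $\Ex X=0$, and let $t_k:=t^*(k-1/2,X)$. A symmetric norm is monotone in the moduli of the coordinates. Hence Jensen's inequality and the lower bound in \eqref{eq:LS} give
\[
\Ex\|X\|\ge\bigl\|(\Ex\,\kmax_i|X_i|)_{k\le n}\bigr\|\ge c\|(t_k)_{k\le n}\|,
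\]
while Lemma \ref{lem:simult} gives $\Ex\|X\|\le C\|(\tau_k)_{k\le n}\|$.

We have $\Pr(|X_i|\ge t_1)\le1/2$ for all $i$, so \eqref{eq:dil} yields
\[
\sum_i\Pr(|X_i|\ge7t_1)\le\sum_i\Pr(|X_i|\ge t_1)^3\le\frac18.
\]
Thus $\tau_k\le\tau_1\le7t_1$ for all $k$. For $k>16$ we have $\lceil k/16\rceil\le k/8$, and so $\tau_k\le t_{\lceil k/16\rceil}$. Consequently
$\tau_k\le7t_{\lceil k/16\rceil}$ for all $k$. Splitting the indices into residue classes modulo $16$, we get
\[
\|(\tau_k)_{k\le n}\|\le7\|(t_{\lceil k/16\rceil})_{k\le n}\|\le112\|(t_k)_{k\le n}\|.
\]
This proves that $\Ex\|X\|\sim\|(t_k)_{k\le n}\|$. The vector $X'$ satisfies the same assumptions and has the same numbers $t_k$, so $\Ex\|X\|\sim\Ex\|X'\|$.

The general case follows, because $\Ex\|X\|\sim\|\Ex X\|+\Ex\|X-\Ex X\|$ and the same is true for $X'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MZ}]
For $x\in[0,\infty)^n$ let $\Phi(x):=\min_{|I|=k}\sum_{i\in I}x_i$ be the sum of the $k$ smallest coordinates. We use the following comparison
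\cite[Theorem 5.4]{LT1}. Suppose that $\xi_1,\ldots,\xi_n$ are independent, $\eta_1,\ldots,\eta_n$ are arbitrary, and the distribution function $F$ of the modulus of each of these variables satisfies
\[
F(s)\le\alpha s,\qquad1-F(s)\le e^{-\beta s},\qquad F(s)\ge2F(s/A)\ \mbox{ whenever }F(s)\le\delta,
\]
with some $\alpha,\beta>0$, $A>1$ and $\delta\in(0,1)$. Then for all positive $a_1,\ldots,a_n$,
\begin{equation}\label{eq:LT}
\Ex\Phi\bigl((a_i\xi_i^2)_i\bigr)\le C(\alpha,\beta,A,\delta)\,\Ex\Phi\bigl((a_i\eta_i^2)_i\bigr).
\end{equation}
By \eqref{eq:smallball}, \eqref{eq:dil} and Chebyshev's inequality, log-concave variables with mean zero and variance one satisfy these conditions with universal parameters.

Let $a_i:=\Ex X_i^2$ and $b_i:=\Ex(TX)_i^2=\sum_jT_{ij}^2a_j$. Set $\Psi(x):=\Ex\Phi((x_iG_i^2)_i)$, where $G$ is a standard Gaussian vector. As in \cite{MZ,LT1}, we observe that $\Psi$ is concave and
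invariant under permutations, and that the matrix $(T_{ij}^2)$ is doubly stochastic. Hence $\Psi(a)\le\Psi(b)$. Theorem \ref{thm:main}, applied with $p=2$ to $X$ and through \eqref{eq:mainmean} to $X'$, shows that
$\Ex\Phi((X_i^2)_i)\le C\,\Ex\Phi(((X_i')^2)_i)$. Two applications of \eqref{eq:LT} finish the proof:
\[
\Ex\Phi\bigl(((X_i')^2)_i\bigr)\le C\Psi(a)\le C\Psi(b)\le C\,\Ex\Phi\bigl(((TX)_i^2)_i\bigr).\qedhere
\]
\end{proof}

\end{document}
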